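\documentclass[10pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\bd}{\mathbf}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{frontmatter}
\title{The critical redundancy of warped filter bank frames}
\author{Claude}
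\date{Autonomous unpublished manuscript}

\begin{abstract}
The amount of oversampling at which a generic prototype filter generates a warped filter bank frame is determined. With natural decimation factors, it depends on the arithmetic of the frequency scale. The critical redundancy is $1$ on polynomial scales, as in Gabor theory. It is $2$ on all other power-law scales, and infinite on wavelet and auditory scales. Below the critical value, an open set of prototypes fails. At every irrational redundancy above it, an open and dense set succeeds. As a consequence, there is a smooth, nonnegative prototype that generates a frame on the $\alpha$-scale if and only if $1/(1-\alpha)$ is an integer. We also show that, when a smooth non-polynomial scale is refined, the optimal frame bounds converge to limits that do not depend on the scale. These limits are in general not the Gabor frame bounds, and they exhibit the same threshold $2$. For Gaussian and Hann prototypes, the lower limit is positive at every redundancy above $1$.
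\end{abstract}
\end{frontmatter}

\section{Introduction}

In this paper, we ask how much oversampling a filter bank on a non-linear frequency scale needs for stable reconstruction. For Gabor systems the answer is the Nyquist rate: a well-localized window never generates a frame at redundancy at most $1$, and a generic one does at every irrational redundancy above $1$. A filter bank on a slowly varying scale looks locally like a Gabor system, so one expects the same answer. We show that on most of the customary scales the threshold is exactly \emph{twice} the Nyquist rate.

Our setting is that of Holighaus, Wiesmeyr and Pr\r{u}\v{s}a \cite{HWP}. A \emph{warping function} $\Phi$ specifies the scale, and a \emph{prototype} $\theta$ generates the frequency responses $\theta(\Phi(\cdot)-m)$, $m\in\ZZ$. The spacing of the channels near the $m$-th one is measured by $w(m)$, where $w=(\Phi^{-1})'$. With \emph{natural decimation factors}, that channel is sampled at the rate $rw(m)$. We call $r$ the \emph{redundancy}.

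It is shown in \cite{HWP} that, under a decay and a covering condition on $\theta$, a frame is obtained if $r$ is large enough. The experiments reported there, with a Hann prototype, suggest two stronger statements: that a redundancy close to $1$ suffices, and that the frame bound ratio hardly depends on $\Phi$. We determine to what extent each of them is true.

\textbf{Contribution.} Our results are as follows.
\begin{itemize}
\item[(i)] For every $r<2$ there is an open set of prototypes, including smooth nonnegative ones, that generate no frame on any \emph{non-resonant} scale. The $\alpha$-scales with $1/(1-\alpha)\notin\NN$ are of this type.
\item[(ii)] The number $2$ is sharp. On every slowly varying scale with quasi-convex $w$, and for every irrational $r>2$, an open and dense set of prototypes generates frames.
\item[(iii)] On polynomial scales the threshold drops to $1$. On exponential scales, such as the wavelet and ERB scales, there is no finite threshold.
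\item[(iv)] If a smooth non-polynomial scale is refined, i.e., $\Phi$ is replaced by $\gamma\Phi$ with $\gamma\to\infty$, then the optimal frame bounds converge. The limits depend only on $\theta$ and $r$. This covers wavelet systems whose dilation factor tends to $1$. For Gaussians, and for the Hann prototype of \cite{HWP}, the lower limit is positive for all $r>1$.
\end{itemize}
Items (i)--(iii) form Theorem \ref{thm:main}, and (iv) is the content of Section \ref{sec:refine}. The density statements are proved for irrational $r$ only. We do not settle them for rational $r$ above the threshold, or for $r=2$. All other results hold without this restriction.

\textbf{Oversampling of time-frequency systems.} The Nyquist rate for Gabor systems is given by the density and Balian--Low theorems \cite{Gr}. Gaussians generate frames at every higher density, by the results of Lyubarskii \cite{Ly} and Seip and Wallst\'en \cite{SW}. Density of the set of frame windows was studied by Luef \cite{Lu} by means of noncommutative tori. The work closest to our positive results is that of Belov and Kulikov \cite{BK}, who obtain Gabor frames at irrational density from generic compactly supported windows. Our use of finite blocks of the Ron--Shen matrix, of the irrationality of $r$ and of the ends of the support follows the same line of thought. In the other direction, it is shown in \cite{DG} that a non-Gaussian window fails on \emph{some} set of density above $1$, which is chosen according to the window. In our setting the sampling set is prescribed.

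For non-uniform filter banks, the available general criteria rest on painless expansions or on estimates of the alias terms, see \cite{HWP,LV}. They are not designed to locate a critical density. That wavelets have no Nyquist rate is well known \cite[Chapter 4]{Da}, and the statement on exponential scales in (iii) is a simple instance of this.

\textbf{Incommensurate decimation and channel delays.} The sampling grids of neighboring channels have almost the same step, but they drift against each other over time. A warped filter bank therefore contains, as local models, Gabor systems in which every channel has its own \emph{delay}. On a non-resonant scale, every sequence of delays occurs. Consider $N$ channels of such a model, in a single fiber. A signal with vanishing coefficients must solve $2N$ real equations, with about $2N/r$ real unknowns from the signal and $N$ from the delays. The count balances at $r=2$. On a polynomial scale only boundedly many delays are free, and it balances at $r=1$. Most of the paper serves to turn this count into a proof.

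Several of the ingredients have precedents. Independent lattices and almost periodicity were used for generalized shift-invariant systems by F\"uhr and Lemvig \cite{FL}. Channel delays serve as a design tool in \cite{HKHP}. The passage to limit systems is in the spirit of Beurling's weak limits, cf.\ \cite{GOR}. Counting parameters per unit length is familiar from the theory of mean dimension \cite{LT}, although we use no result from it.

\section{Preliminaries}\label{sec:pre}

We write $\TT$ for the unit circle in $\CC$ and $\bd T_xf=f(\cdot-x)$. A \emph{warping function} is a $\mathcal C^1$-diffeomorphism $\Phi$ from an open interval $D$ onto $\RR$, with $\Phi'>0$, such that $w=(\Phi^{-1})'$ satisfies
\begin{equation}\label{eq:mod}
 w(\tau+s)\le C_0e^{\kappa_0|s|}w(\tau),\qquad \tau,s\in\RR,
\end{equation}
for some $C_0\geq1$ and $\kappa_0\ge0$. This is the moderateness assumed in \cite{HWP}, because continuous submultiplicative weights grow at most exponentially. Put $\kappa=\kappa_0+1$. A \emph{prototype} is a continuous function $\theta:\RR\to\CC$ with
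\[
 \|\theta\|_{(\kappa)}:=\sup_{\tau\in\RR}e^{\kappa|\tau|}|\theta(\tau)|<\infty .
\]
Let $\mathcal P$ be the Fr\'echet space of smooth functions with $\|\theta^{(j)}\|_{(n)}<\infty$ for all $j,n\geq0$. Its elements are prototypes for every warping function, and $\mathcal C_c^\infty(\RR)$ is dense in it. The closed subsets of real and of nonnegative elements are denoted by $\mathcal P_\RR$ and $\mathcal P_+$.

\begin{definition}[\cite{HWP}]
Let $r>0$ and $b_m=rw(m)$. Let $h_m=\theta(\Phi(\cdot)-m)$ on $D$, and $h_m=0$ elsewhere. The \emph{warped filter bank} with natural decimation factors $1/b_m$ is
\[
 \mathcal G(\Phi,\theta,r)=\big(b_m^{-1/2}\,\bd T_{n/b_m}\mathcal F^{-1}h_m\big)_{m,n\in\ZZ}\subset\mathcal F^{-1}(\bd L^2(D)),
\]
where $\mathcal F$ is the unitary Fourier transform with kernel $e^{-2\pi it\xi}$.
\end{definition}

We work on the frequency side. For a filter $h$, a rate $b>0$ and $\omega\in\TT$, let
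\begin{equation}\label{eq:E}
 E(h,b,\omega;f):=\int_0^b\Big|\sum_{k\in\ZZ}\omega^k(fh)(\xi+kb)\Big|^2d\xi
 =\sum_{l\in\ZZ}\omega^l\int_\RR(fh)(\xi+lb)\overline{(fh)(\xi)}\,d\xi .
\end{equation}
By Parseval's identity, the signal with Fourier transform $\overline f\in\bd L^2(D)$ has coefficient energy $E_m(f):=E(h_m,b_m,1;f)$ in channel $m$. Put $Q(f)=\sum_mE_m(f)$. The optimal frame bounds $A(\Phi,\theta,r)$ and $B(\Phi,\theta,r)$ are the infimum and the supremum of $Q$ on the unit sphere of $\bd L^2(D)$.

\begin{definition}
For $\omega=(e^{2\pi i\delta_m})_{m}\in\TT^\ZZ$, the \emph{delayed Gabor system} consists of the functions $r^{-1/2}\theta(\xi-m)e^{2\pi i(n+\delta_m)\xi/r}$, $m,n\in\ZZ$. Its optimal frame bounds $A_\omega(\theta,r)$ and $B_\omega(\theta,r)$ are the infimum and the supremum of
\[
 Q_\omega(f)=\sum_{m}E(\bd T_m\theta,r,\omega_m;f)
\]
on the unit sphere of $\bd L^2(\RR)$. The worst cases are denoted by
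\[
 A_*(\theta,r)=\inf_{\omega\in\TT^\ZZ}A_\omega(\theta,r),\qquad B_*(\theta,r)=\sup_{\omega\in\TT^\ZZ}B_\omega(\theta,r).
\]
\end{definition}

The constant sequence $\omega=\bd 1$ gives the ordinary Gabor system. Directly from \eqref{eq:E},
\begin{equation}\label{eq:fiber}
 E(\bd T_m\theta,r,\omega_m;f)=\int_0^r|(\bd M_{x,\omega}c^x)_m|^2dx,\qquad
 (\bd M_{x,\omega}c)_m:=\sum_{k\in\ZZ}\theta(x+kr-m)\,\omega_m^kc_k,
\end{equation}
where $c^x=(f(x+kr))_{k}$.

\begin{lemma}\label{lem:bessel}
There is a constant $C$, depending only on $r$ and $C_0$, such that
\[
 Q(f)\le C\|\theta\|_{(\kappa)}^2\|f\|_2^2\quad\text{and}\quad Q_\omega(f)\le C\|\theta\|_{(1)}^2\|f\|_2^2 .
\]
The first estimate remains valid for arbitrary rates $b_m\ge rw(m)$. The square roots of all the frame bounds above are Lipschitz functions of $\theta$ in the norm $\|\cdot\|_{(\kappa)}$, with constant $\sqrt C$.
\end{lemma}

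\begin{proof}
By the Cauchy--Schwarz inequality,
\[
 E(h,b,\omega;f)\le\Big(\sup_\xi\sum_k|h(\xi+kb)|\Big)\int|f|^2|h| .
\]
The function $e^{-\kappa|\Phi-m|}$, extended by zero, is unimodal and at most $1$. By \eqref{eq:mod}, its integral is at most $2C_0w(m)$. Hence $\sum_k|h_m(\xi+kb_m)|\le(2+2C_0/r)\|\theta\|_{(\kappa)}$. Since $\sum_m|h_m|\le4\|\theta\|_{(\kappa)}$, the first estimate follows. The second is obtained in the same way, with $w\equiv1$. Finally, $Q(f)^{1/2}$ and $Q_\omega(f)^{1/2}$ are seminorms in $\theta$.
\end{proof}

Thus $\mathcal G(\Phi,\theta,r)$ is a frame if and only if $A(\Phi,\theta,r)>0$, and this is an open condition on $\theta$.

\section{Frequency scales and their critical redundancy}\label{sec:scales}

By a \emph{relation} we mean a nonzero, finitely supported sequence $(n_j)_{j\in\ZZ}$ of integers.

\begin{definition}\label{def:scales}
A warping function $\Phi$ is called
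\begin{itemize}
\item[(i)] \emph{flat}, if $w(\tau+s)/w(\tau)\to1$ as $|\tau|\to\infty$, locally uniformly in $s$;
\item[(ii)] \emph{polynomial}, if $w$ agrees with a polynomial near $+\infty$ and with a polynomial near $-\infty$;
\item[(iii)] \emph{non-resonant}, if it is flat and there are integers $m_\nu$ with $|m_\nu|\to\infty$ such that, for every relation, $\sum_jn_jw(m_\nu+j)\ne0$ for all large $\nu$;
\item[(iv)] \emph{exponential}, if $\ \sup_{S\in\NN}\,\inf_{m\in\ZZ}\,\max\{w(m+S),w(m-S)\}/w(m)=\infty$.
\end{itemize}
\end{definition}

Polynomial warping functions are flat. We call $w$ \emph{quasi-convex} if it is monotone, or nonincreasing up to some point and nondecreasing afterwards. This excludes a bump in the channel spacing at finite frequency. The following scales are all taken from \cite{HWP}.

\begin{example}[$\alpha$-scales]\label{ex:alpha}
Let $\Phi_\alpha(\xi)=\sgn(\xi)((1+|\xi|)^{1-\alpha}-1)$ with $0\le\alpha<1$, and put $p=1/(1-\alpha)$. Then $w=p(1+|\cdot|)^{p-1}$ is quasi-convex and $\Phi_\alpha$ is flat. If $p\in\NN$, it is polynomial. Otherwise it is non-resonant. Indeed, for a relation let $q\geq0$ be minimal with $M_q:=\sum_jn_jj^q\ne0$. Taylor's formula gives
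\begin{equation}\label{eq:taylor}
 \sum_jn_jw(m+j)=\frac{M_q}{q!}\,w^{(q)}(m)+O(m^{p-2-q}),\qquad m\to\infty,
\end{equation}
and $w^{(q)}(m)$ is a nonzero multiple of $(1+m)^{p-1-q}$.
\end{example}

\begin{example}
For $\Phi(\xi)=\xi^l-\xi^{-l}$ on $\RR^+$, with $0<l\le1$, we have
\[
 (\log w)'(\tau)=\frac1{l\sqrt{\tau^2+4}}-\frac{\tau}{\tau^2+4}>0 .
\]
So $\Phi$ is flat and $w$ is increasing. Near $-\infty$, the function $w$ is $|\tau|^{-1-1/l}$ times a convergent power series in $\tau^{-2}$ with nonzero constant term. The argument of Example \ref{ex:alpha} shows that $\Phi$ is non-resonant. It also applies to $\Phi=\tan$, where $w=(1+\tau^2)^{-1}$ is, however, not quasi-convex.
\end{example}

\begin{example}[Wavelets and ERBlets]
The functions $\log\xi$ and $\sgn(\xi)\log(1+|\xi|)$ have $w=e^{(\cdot)}$ and $w=e^{|\cdot|}$. They are exponential, and so are their positive multiples and dilates.
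\end{example}

Let $\mathcal X$ be any one of $\mathcal P$, $\mathcal P_\RR$ and $\mathcal P_+$, and consider its open subset
\[
 \mathfrak F(\Phi,r)=\{\theta\in\mathcal X:\ \mathcal G(\Phi,\theta,r)\text{ is a frame}\}.
\]
The \emph{critical redundancy} $r_c(\Phi)\in[0,\infty]$ is the infimum of all $r_0>0$ such that $\mathfrak F(\Phi,r)$ is dense in $\mathcal X$ for every irrational $r>r_0$.

\begin{theorem}\label{thm:main}
Let $\Phi$ be a warping function.
\begin{itemize}
\item[(i)] If $\Phi$ is flat and $r\le1$, then $\mathfrak F(\Phi,r)$ is empty.
\item[(ii)] For every $r\in(1,2)$ there is a nonempty open set $\mathcal U_r\subset\mathcal X$, independent of $\Phi$, that is disjoint from $\mathfrak F(\Phi,r)$ whenever $\Phi$ is non-resonant.
\item[(iii)] If $\Phi$ is flat and $w$ is quasi-convex, then $\mathfrak F(\Phi,r)$ is dense for every irrational $r>2$.
\item[(iv)] If $\Phi$ is polynomial and $w$ is quasi-convex, then $\mathfrak F(\Phi,r)$ is dense for every irrational $r>1$.
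\item[(v)] If $\Phi$ is exponential, then $\mathfrak F(\Phi,r)$ is not dense for any $r>0$.
\end{itemize}
In particular, for quasi-convex $w$,
\[
 r_c(\Phi)=\begin{cases}1&\text{if $\Phi$ is polynomial,}\\ 2&\text{if $\Phi$ is non-resonant,}\\ \infty&\text{if $\Phi$ is exponential.}\end{cases}
\]
\end{theorem}

The proof occupies the next two sections. The $\alpha$-scales are usually regarded as a continuous passage from Gabor systems to wavelets. The theorem shows that the frame property can be highly unstable along this passage.

\begin{corollary}\label{cor:alpha}
For every irrational $r\in(1,2)$ there is a $\theta\in\mathcal P_+$ such that, for $0\le\alpha<1$,
\[
 \mathcal G(\Phi_\alpha,\theta,r)\text{ is a frame}\quad\Longleftrightarrow\quad\alpha\in\{0,\tfrac12,\tfrac23,\tfrac34,\dots\}.
\]
\end{corollary}

\begin{proof}
The cone $\mathcal P_+$ is completely metrizable. By (iv) and Baire's theorem, $\bigcap_{p\in\NN}\mathfrak F(\Phi_{1-1/p},r)$ meets $\mathcal U_r$. Now apply (ii) and Example \ref{ex:alpha}.
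\end{proof}

\section{Delayed Gabor systems as local models}\label{sec:models}

Let $\Phi_\nu$ be warping functions that satisfy \eqref{eq:mod} with common constants, and let $m_\nu\in\ZZ$. We call $(\Phi_\nu,m_\nu)$ a \emph{flat sequence} if $w_\nu(m_\nu+s)/w_\nu(m_\nu)\to1$ locally uniformly in $s$. Then
\[
 \Psi_\nu(s):=\frac{\Phi_\nu^{-1}(m_\nu+s)-\Phi_\nu^{-1}(m_\nu)}{w_\nu(m_\nu)}\longrightarrow s\qquad\text{locally uniformly.}
\]
The substitution $\xi=\Phi_\nu^{-1}(m_\nu)+w_\nu(m_\nu)u$, normalized to be unitary, preserves the channel energies. We call $u$ the \emph{local variable}. In this variable, channel $m_\nu+j$ has the filter and the rate
\[
 h_j^\nu=\theta(\Psi_\nu^{-1}(\cdot)-j),\qquad b_j^\nu=r\,w_\nu(m_\nu+j)/w_\nu(m_\nu).
\]
For fixed $j$ we have $b^\nu_j\to r$. If $\theta$ has compact support, then also $h_j^\nu\to\bd T_j\theta$ uniformly, with uniformly bounded supports.

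The first lemma shows that the filter bank is no better than its local models.

\begin{lemma}\label{lem:limit}
For every flat sequence, $\limsup_\nu A(\Phi_\nu,\theta,r)\le A_{\bd 1}(\theta,r)$. If, for every relation, $\sum_jn_jw_\nu(m_\nu+j)\ne0$ for all large $\nu$, then
\[
 \limsup_\nu A(\Phi_\nu,\theta,r)\le A_*(\theta,r),\qquad\liminf_\nu B(\Phi_\nu,\theta,r)\ge B_*(\theta,r).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bessel} we may assume that $\theta$ has compact support. Put $\omega^\nu(t)=(e^{2\pi itb_j^\nu})_j\in\TT^\ZZ$, and suppose that $\omega^\nu(t_\nu)\to\omega$ coordinatewise. Let $f\in\mathcal C_c(\RR)$. For large $\nu$, it is supported in $\Psi_\nu(\RR)$, and by \eqref{eq:E},
\[
 \sum_jE(h_j^\nu,b_j^\nu,1;e^{2\pi it_\nu(\cdot)}f)=\sum_jE(h_j^\nu,b_j^\nu,\omega_j^\nu(t_\nu);f)\longrightarrow Q_\omega(f),
\]
because only boundedly many $j$ and $l$ contribute. Hence
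\[
 \limsup_\nu A(\Phi_\nu,\theta,r)\le A_\omega(\theta,r),\qquad\liminf_\nu B(\Phi_\nu,\theta,r)\ge B_\omega(\theta,r).
\]
The choice $t_\nu=0$ gives the first claim.

For the second, we show that every $\omega\in\TT^\ZZ$ is such a limit. Let $G_\nu$ be the closure of the subgroup $\omega^\nu(\RR)$. The character $\omega\mapsto\prod_j\omega_j^{n_j}$ is trivial on $G_\nu$ only if $\sum_jn_jb_j^\nu=0$. So each nontrivial Fourier coefficient of the Haar measure of $G_\nu$ vanishes for large $\nu$. These measures therefore converge weakly to the Haar measure of $\TT^\ZZ$, and every nonempty open set meets $\omega^\nu(\RR)$ for all large $\nu$.
\end{proof}

The converse needs more care, because translations by $b_j^\nu$ do not converge in operator norm. We average over time-localized pieces of the signal. On each piece, the difference $b_j^\nu-r$ acts as a delay.

\begin{lemma}\label{lem:transfer}
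Consider a flat sequence, a compactly supported $\theta$, a finite set $J\subset\ZZ$, and a bounded, uniformly continuous function $\rho:\RR\to\RR$. Let $G\subset\TT^J$ contain $(e^{2\pi it(b_j^\nu-r)})_{j\in J}$ for all $t\in\RR$ and all large $\nu$. If
\[
 \sum_{j\in J}E(\bd T_j\theta,r,\omega_j;f)\ge\int\rho|f|^2\qquad\text{for all }f\in\bd L^2(\RR),\ \omega\in G,
\]
then there are $\epsilon_\nu\to0$ with
\[
 \sum_{j\in J}E(h_j^\nu,b_j^\nu,1;f)\ge\int(\rho-\epsilon_\nu)|f|^2\qquad\text{for all }f\in\bd L^2(\RR).
\]
The same holds with both inequalities reversed and with $\rho+\epsilon_\nu$ in the conclusion.
\end{lemma}

\begin{proof}
Let $\varphi$ be real, continuous and supported in $[-\epsilon,\epsilon]$, with $\|\varphi\|_2=1$. Put
\[
 f_t(u)=\int f(u-y)\varphi(y)e^{2\pi ity}dy .
\]
For bounded $H$ and $s,d\in\RR$, Plancherel's theorem in $t$ gives
\begin{equation}\label{eq:average}
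 \iint e^{2\pi itd}H(u)f_t(u+s)\overline{f_t(u)}\,du\,dt=\int H^{\varphi,d}(u)f(u+s+d)\overline{f(u)}\,du,
\end{equation}
where $H^{\varphi,d}(u)=\int H(u+y)\varphi(y-d)\varphi(y)\,dy$. Moreover,
\begin{equation}\label{eq:Hclose}
 \|H^{\varphi,d}-H\|_\infty\le\sup_{|y|\le\epsilon}\|\bd T_yH-H\|_\infty+\|H\|_\infty\|\bd T_d\varphi-\varphi\|_2 .
\end{equation}

Apply the hypothesis to $f_t$, with $\omega_j=e^{2\pi it(b_j^\nu-r)}$, and integrate in $t$. Put $H_{j,l}=\theta(\cdot+lr-j)\overline{\theta(\cdot-j)}$ and $d_{j,l}=l(b_j^\nu-r)$. By \eqref{eq:E} and \eqref{eq:average},
\[
 \sum_{j\in J}\sum_l\int H_{j,l}^{\varphi,d_{j,l}}(u)f(u+lb_j^\nu)\overline{f(u)}\,du\ge\int\rho^{\varphi,0}|f|^2 .
\]
The sum $\sum_{j\in J}E(h_j^\nu,b_j^\nu,1;f)$ has the same form as the left-hand side, with the coefficients $h_j^\nu(\cdot+lb_j^\nu)\overline{h_j^\nu}$. These converge uniformly to $H_{j,l}$. In both sums, $l$ ranges over a fixed finite set. The claim follows from \eqref{eq:Hclose} by choosing first $\epsilon$ small and then $\nu$ large. The reversed case is identical.
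\end{proof}

\section{Warped filter bank frames on either side of the threshold}\label{sec:proof}

\subsection{Stable failure below redundancy two}

\begin{proposition}\label{pro:failure}
Let $1<r<2$. There are a nonnegative $\theta_0\in\mathcal C_c(\RR)$ and an $\epsilon>0$ such that $A_*(\theta,r)=0$ for every continuous $\theta$ with $\|\theta-\theta_0\|_{(1)}<\epsilon$.
\end{proposition}

The function $\theta_0$ below is positive on $[-3r/4,3r/4]$. The nearby prototypes therefore satisfy the necessary frame condition $\inf\sum_m|\bd T_m\theta|^2>0$ of \cite{HWP}, and their failure is caused by aliasing alone.

We shall solve $\bd M_{x,\omega}c=0$. One real part of each equation is absorbed by its delay. The other is assigned either to a modulus or to a phase of $c$. There are enough of these because $r<2$, and the unused ones keep $c$ bounded.

\begin{proof}
\emph{Step 1: The prototype.} Fix $0<\eta<\min\{r-1,(2-r)/4\}$. Let $\psi:[0,r]\to[0,\pi/2]$ be equal to $0$ on $[0,r/4-\eta]$, to $\pi/8$ on $[r/4,3r/4]$ and to $\pi/2$ on $[3r/4+\eta,r]$, and linear in between. For $y\in[0,r]$ put
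\[
 \theta_0(-r-y)=\cos\psi(y),\qquad\theta_0(-y)=|\cos2\psi(y)|,\qquad\theta_0(r-y)=\sin\psi(y),
\]
and let $\theta_0=0$ outside $[-2r,r]$. This defines a continuous, nonnegative function.

We use the fiber $x=1/2$. Put $x_k=1/2+kr$. For $m\in\ZZ$, define $k=k(m)$ by $y_m:=m-x_k\in[0,r)$, and put $\psi_m=\psi(y_m)$. Choose $\varepsilon_m=\pm1$ with $\varepsilon_m|\cos2\psi_m|=-\cos2\psi_m$, and let $d_m=-1+i\sin2\psi_m$.

\emph{Step 2: The equations.} Let $U,s,z$ be bounded real sequences, and put $u_k=U_k-U_{k-1}$. Define $V$ by $V_0=V_1=0$ and $V_{k+1}-2V_k+V_{k-1}=\pi/2+2s_k$. Set
\[
 c_k=e^{U_k+iV_k},\qquad\omega_m=\varepsilon_m\exp\Big(i\Big(\psi_m+\frac\pi4+z_m-\frac{V_{k(m)+1}-V_{k(m)-1}}2\Big)\Big).
\]
With $k=k(m)$, the equation $(\bd M_{1/2,\omega}c)_m=0$ is equivalent to the vanishing of
\[
 F^\theta_m(U,s,z):=\frac{\varepsilon_m}{d_m}\sum_{l\in\ZZ}\theta(lr-y_m)\,\omega_m^l\,\frac{c_{k+l}}{c_k}.
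\]
For $\theta=\theta_0$ only $l=-1,0,1$ contribute, and
\[
 F_m^{\theta_0}=d_m^{-1}\Big(-\cos2\psi_m+t_m^-\,e^{-u_k+i(s_k-z_m)}+t_m^+\,e^{u_{k+1}+i(s_k+z_m)}\Big),
\]
where $t_m^-=e^{-i\psi_m}\cos\psi_m$ and $t_m^+=ie^{i\psi_m}\sin\psi_m$. Note that $t_m^++t_m^-=\cos2\psi_m$ and $t_m^+-t_m^-=d_m$. Thus $F^{\theta_0}(0,0,0)=0$, and the linear part of $F_m^{\theta_0}$ is
\[
 L_m=d_m^{-1}\big(-t_m^-u_k+t_m^+u_{k+1}+is_k\cos2\psi_m\big)+iz_m .
\]
Its real part is $\re L_m=(1-\lambda_m)u_k+\lambda_mu_{k+1}+\sigma_ms_k$, with
\[
 \lambda_m=\frac12-\frac{\cos2\psi_m}{2(1+\sin^22\psi_m)},\qquad\sigma_m=\frac{\sin2\psi_m\cos2\psi_m}{1+\sin^22\psi_m}.
\]
In particular, $1-\lambda_m\ge1/2$ if $\psi_m\le\pi/8$, and $\lambda_m\ge1/4$ if $\psi_m\ge\pi/8$. Also $\sigma_m=1/3$ if $\psi_m=\pi/8$.

\emph{Step 3: A right inverse of $L$.} The intervals
\[
 I_k=(x_k-r/4,\,x_k+r/4),\qquad J_k=[x_k+r/4,\,x_k+3r/4]
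\]
partition $\RR$. Each has length $r/2<1$ and so contains at most one integer. Call an integer $m\in I_k$ \emph{pure} if $|m-x_k|\le r/4-\eta$, and \emph{mixed} otherwise. For pure $m\in I_k$ we have $\re L_m=u_k$.

Let $m\in I_k$ be mixed, with $m>x_k$. Then $\re L_m$ involves $u_{k+1}$, $s_k$ and $u_k$, the last with a coefficient of at least $1/2$. Furthermore,
\[
 m+1-x_{k+1}\in(1-3r/4-\eta,\ 1-3r/4)\subset[-r/4+\eta,\ r/4-\eta]
\]
by the choice of $\eta$. So $m+1$ is a pure point of $I_{k+1}$, and $J_k$ contains no integer. Symmetrically, let $m\in I_k$ be mixed with $m<x_k$. Then $\re L_m$ involves $u_{k-1}$, $s_{k-1}$ and $u_k$, the last with a coefficient of at least $1/4$. In this case $m-1$ is a pure point of $I_{k-1}$, and $J_{k-1}$ contains no integer.

Finally, the set $K=\{k:I_k\cap\ZZ=\emptyset\}$ contains $\{k:\dist(kr,\ZZ)\le(2-r)/4\}$. It is therefore relatively dense in $\ZZ$.

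Given $e\in\ell^\infty(\ZZ;\CC)$, we now solve $L(U,s,z)=e$ in the following order.
\begin{enumerate}
\item Put $s_k=0$ whenever $J_k$ contains no integer.
\item For pure $m\in I_k$, put $u_k=\re e_m$.
\item For mixed $m\in I_k$, solve $\re L_m=\re e_m$ for $u_k$. The other two variables are already known.
\item For consecutive elements $k'<k$ of $K$, put $u_k=-\sum_{k'<j<k}u_j$. Then $u$ is the difference sequence of a bounded sequence $U$ that vanishes on $K$.
\item For $m\in J_k$, solve $\re L_m=\re e_m$ for $s_k$.
\item For every $m$, solve $\im L_m=\im e_m$ for $z_m$.
\end{enumerate}
This defines a real-linear map $\bd Re=(U,s,z)$ with $L\bd Re=e$. It is bounded in the supremum norms, and each coordinate of $\bd Re$ depends on finitely many coordinates of $e$.

\emph{Step 4: A fixed point.} For $\|e\|_\infty\le\delta\le1$, the quotients $c_{k+l}/c_k$ are uniformly bounded. Hence
\[
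 \|F^\theta(\bd Re)-e\|_\infty\le C\big(\delta^2+\|\theta-\theta_0\|_{(1)}\big),
\]
where $C\geq1$ depends only on $r$ and $\eta$. Take $\delta=1/(2C)$ and $\epsilon=\delta^2$. If $\|\theta-\theta_0\|_{(1)}<\epsilon$, then $e\mapsto e-F^\theta(\bd Re)$ maps $\{\|e\|_\infty\le\delta\}$ into itself. In the product topology this set is compact and convex, and the map is continuous by dominated convergence. The Schauder--Tychonoff theorem provides a fixed point. We obtain $\omega\in\TT^\ZZ$ and a sequence $c$ with
\[
 \bd M_{1/2,\omega}c=0,\qquad0<\inf_k|c_k|\le\sup_k|c_k|<\infty .
\]

Let $c^{(n)}$ be the restriction of $c$ to $|k|\le n$. Since $\bd M_{1/2,\omega}c^{(n)}=-\bd M_{1/2,\omega}(c-c^{(n)})$, the $m$-th entry of this sequence is $O(e^{-\dist(m,\{x_{-n},x_n\})})$. So $\|\bd M_{1/2,\omega}c^{(n)}\|_2$ is bounded, while $\|c^{(n)}\|_2\to\infty$. Insert $f=\sum_kc_k^{(n)}1_{[x_k,x_k+\beta]}$ in \eqref{eq:fiber}, and let first $\beta\to0$ and then $n\to\infty$. This gives $A_\omega(\theta,r)=0$.
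\end{proof}

\subsection{Generic prototypes above the threshold}

In this subsection $r>1$, and $R\ge2$ is an integer. We say that a prototype $\theta$ has \emph{regular edges} if it vanishes outside $(-R,R)$ and has no zeros in $\{R-2\le|\tau|<R\}$. For $N\in\NN$ we consider two compact groups of delays $G_N\subset\TT^{\{-N,\dots,N\}}$:
\begin{itemize}
\item[(a)] the full torus, in which case we assume $r>2$;
\item[(b)] for a fixed $p\in\NN$, the sequences $\omega$ whose $p$-th multiplicative difference is identically $1$. They are determined by $p$ consecutive entries, so $\dim G_N\le p$.
\end{itemize}
Our aim is the following injectivity property of a finite block of channels:
\begin{equation}\label{eq:inj}
 \begin{gathered}
 \text{if }x\in[0,r],\ \omega\in G_N\text{ and }(\bd M_{x,\omega}c)_j=0\text{ for all }|j|\le N,\\
 \text{then }c_k=0\text{ whenever }|x+kr|<N+R .
 \end{gathered}
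\end{equation}

We use three standard facts, see \cite{BCR}. Projections of semialgebraic sets are semialgebraic and do not have larger dimension. A semialgebraic set whose fibers over a $d$-dimensional base have dimension at most $d'$ has dimension at most $d+d'$, and the same holds for complex constructible sets. A complex constructible set of dimension $d$ in $\CC^n$ meets each translate of $\RR^n$ in a set of real dimension at most $d$.

\begin{lemma}\label{lem:generic}
Let $r$ be irrational, $\mu\in\NN$ and $\chi(\tau)=\max\{R^2-\tau^2,0\}^\mu$. Let $P_0$ be a complex polynomial without zeros in $\{R-2\le|\tau|\le R\}$. In both cases (a) and (b), there are $N\in\NN$ and a finite-dimensional space $\mathcal V$ of real polynomials with the following property. There are arbitrarily small $P\in\mathcal V$ for which $\theta=\chi\cdot(P_0+P)$ has regular edges and satisfies \eqref{eq:inj}.
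\end{lemma}

\begin{proof}
For small $P$ the edges are regular. Given $x$, say that row $j$ \emph{sees} column $k$ if $|x+kr-j|<R$. Let $I$ be the set of columns seen by some row $|j|\le N$ for some $x\in[0,r]$. Then
\[
 \#I\le2(N+R)/r+2 .
\]
Let $\mathcal V$ consist of the real polynomials of degree less than $(2N+1)\#I$. As $r$ is irrational, the points $x+kr-j$ are pairwise distinct. So for fixed $x$, the values $q_{j,k}=P(x+kr-j)$, with $|j|\le N$ and $k\in I$, are linearly independent functionals of $P\in\mathcal V$.

Call $c\in\CC^I$ \emph{visible} if every row $|j|\le N$ sees a nonzero entry of $c$. We claim that, if the edges are regular, every counterexample $c$ to \eqref{eq:inj} is visible. Suppose that row $j<N$ sees only zeros. Because $r>1$, row $j+1$ sees at most one further column $k$. For this column, $x+kr-j-1\in[R-1,R)$, where $\theta\neq0$. The equation of row $j+1$ thus forces $c_k=0$. Repeating this argument upwards and downwards shows that all rows see only zeros, so $c$ is no counterexample.

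Let $\mathcal B\subset\mathcal V$ be the semialgebraic set of all $P$ for which the $2N+1$ equations have a visible solution, for some $x\in[0,r]$ and $\omega\in G_N$. It suffices to show that $\dim\mathcal B<\dim\mathcal V$ for large $N$.

Ad (a): Fix $x$ and a visible $c$. The equation of row $j$ is
\[
 \sum_k\big(P_0(x+kr-j)+q_{j,k}\big)\,\beta_k\,\omega_j^k=0,\qquad\beta_k=\chi(x+kr-j)c_k,
\]
and some $\beta_k$ is nonzero. We claim that the real vectors $(q_{j,k})_k$ for which it has a solution $\omega_j\in\TT$ form a set of codimension at least $1$. This is clear if only one $\beta_k$ is nonzero. Otherwise, let $\beta_k\beta_{k'}\ne0$ with $k\ne k'$. For all but finitely many $\omega_j$, the numbers $\beta_k\omega_j^k$ and $\beta_{k'}\omega_j^{k'}$ are linearly independent over $\RR$, and the equation has codimension $2$. For the remaining $\omega_j$ it has codimension at least $1$. Taking the union over $\omega_j\in\TT$ proves the claim.

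Different rows involve independent functionals. So for fixed $(x,c)$, the admissible $P$ have codimension at least $2N+1$. Letting $(x,c)$ vary,
\[
 \dim\mathcal B\le\dim\mathcal V-(2N+1)+1+2\#I .
\]
This is less than $\dim\mathcal V$ for large $N$, because $r>2$.

Ad (b): Fix $x$ and $\omega$, and regard the seen values $\theta(x+kr-j)$ as independent complex variables. Each visible $c$ imposes $2N+1$ independent linear conditions on them. The values that admit a visible solution therefore form a constructible set of complex codimension at least $2N+1-\#I$. As $P$ runs through $\mathcal V$, the actual values run through a translate of the real subspace. Letting $(x,\omega)$ vary,
\[
 \dim\mathcal B\le\dim\mathcal V-(2N+1-\#I)+1+p .
\]
This is less than $\dim\mathcal V$ for large $N$, because $r>1$.
\end{proof}

The local models describe only the channels with large $|m|$. The remaining ones are reached by a stable form of the elimination just used, which holds for the filter bank itself. Fix $\eta\in(0,1/2]$ with $1+\eta<r$, and write
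\[
 [f]_S=\int_{\Phi^{-1}(S)}|f|^2\qquad\text{for }S\subset\RR .
\]

\begin{lemma}\label{lem:edge}
Let $\theta$ have regular edges. There is a constant $C$ such that, for all $m\in\ZZ$ and $f\in\bd L^2(D)$,
\begin{align}
 \int_{m-R}^{m-R+1+\eta}w\le b_m\ &\Longrightarrow\ [f]_{m-R+[\eta,1+\eta]}\le C\big(E_m(f)+[f]_{[m-R+1+\eta,\,m+R]}\big),\label{eq:left}\\
 \int_{m+R-1-\eta}^{m+R}w\le b_m\ &\Longrightarrow\ [f]_{m+R-[\eta,1+\eta]}\le C\big(E_m(f)+[f]_{[m-R,\,m+R-1-\eta]}\big).\label{eq:right}
\end{align}
\end{lemma}

\begin{proof}
By symmetry it suffices to prove \eqref{eq:left}. The interval $W=\Phi^{-1}(m-R+[\eta,1+\eta])$ has length at most $b_m$. For $\xi\in W$ we have $h_m(\xi+kb_m)=0$ if $k<0$, while $\xi+kb_m$ lies to the right of $W$ if $k>0$. Let $f_+$ be the restriction of $f$ to $\Phi^{-1}((m-R+1+\eta,m+R])$. Then
\[
 (fh_m)(\xi)=\sum_k(fh_m)(\xi+kb_m)-\sum_k(f_+h_m)(\xi+kb_m),\qquad\xi\in W .
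\]
On $W$, the function $|h_m|$ has a positive lower bound independent of $m$. Integrate the squared modulus over $W$, and estimate $E_m(f_+)$ by Lemma \ref{lem:bessel}.
\end{proof}

\begin{proposition}\label{pro:frame}
Let $\Phi$ be flat and $w$ quasi-convex. In case (b), assume that $\Phi$ is polynomial and that both polynomials have degree less than $p$. There is an $R_0$, depending only on $\Phi$ and $r$, with the following property. If $R\ge R_0$, and if $\theta$ has regular edges and satisfies \eqref{eq:inj} for some $N\in\NN$, then $\mathcal G(\Phi,\theta,r)$ is a frame.
\end{proposition}

\begin{proof}
\emph{Step 1: Large $|m|$.} Put $M=N+R$. Let $\rho:\RR\to[0,1]$ be continuous, supported in $(-M,M)$ and equal to $1$ on $[-M+\frac12,M-\frac12]$. For every $\epsilon>0$ there is a $K>0$ with
\[
 \sum_k\rho(x+kr)|c_k|^2\le K\sum_{|j|\le N}|(\bd M_{x,\omega}c)_j|^2+\epsilon\|c\|_2^2
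\]
for all $x\in[0,r]$, $\omega\in G_N$ and $c\in\ell^2(\ZZ)$. Indeed, only finitely many coordinates of $c$ enter the two sums, so we may discard the others. The triples $(x,\omega,c)$ with $\|c\|_2=1$ and left-hand side at least $\epsilon$ then form a compact set. On this set, the sum on the right is continuous, and it is positive by \eqref{eq:inj}.

Integrate in $x$, using \eqref{eq:fiber}. Then apply Lemma \ref{lem:transfer} to the function $(\rho-\epsilon)/K$ and the flat sequences $(\Phi,m)$, $m\to\pm\infty$. In case (b) its assumption on $G_N$ holds, since $rw(m+j)/w(m)-r$ is a polynomial in $j\in[-N,N]$ of degree less than $p$ when $|m|$ is large. Restricting $f$ to $\Phi^{-1}(m+[-M,M])$ does not change $E_{m+j}(f)$ for $|j|\le N$. We conclude that, for large $|m|$,
\begin{equation}\label{eq:inner}
 [f]_{m+[-M+1,M-1]}\le K\sum_{|j|\le N}E_{m+j}(f)+2\epsilon\,[f]_{m+[-M,M]} .
\end{equation}

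Since $\Phi$ is flat and $1+\eta<r$, both premises in Lemma \ref{lem:edge} hold for large $|m|$. Use \eqref{eq:left} for the channels $m-N$ and $m-N-1$, and \eqref{eq:right} for the channels $m+N$ and $m+N+1$. This gives
\[
 [f]_{m+[-M,M]}\le C_1\Big(\sum_{|j|\le N+1}E_{m+j}(f)+[f]_{m+[-M+1,M-1]}\Big),
\]
with $C_1$ independent of $m$ and $\epsilon$. Choose $\epsilon=1/(4C_1)$, insert \eqref{eq:inner} and absorb its last term. Summation over all large $|m|$ yields constants $m_0$ and $C_2$ with
\begin{equation}\label{eq:outer}
 [f]_{\{|\tau|\ge m_0\}}\le C_2\,Q(f),\qquad f\in\bd L^2(D).
\end{equation}

\emph{Step 2: The remaining frequencies.} After a reflection of $\Phi$ and $\theta$, we may assume that $\lim_{\tau\to+\infty}w(\tau)\ge\lim_{\tau\to-\infty}w(\tau)$. If $w$ is nondecreasing, the premise of \eqref{eq:left} holds for all $m$. Starting from \eqref{eq:outer}, finitely many applications of \eqref{eq:left} with decreasing $m$ give $\|f\|_2^2\le CQ(f)$.

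Otherwise, $w$ is nonincreasing up to some $\tau_0$ and nondecreasing afterwards. Put $n_0=\lfloor\tau_0\rfloor$. The premise of \eqref{eq:right} holds for all $m\le n_0-R$. Starting from \eqref{eq:outer}, finitely many applications give
\[
 [f]_{(-\infty,\,n_0-\eta]}\le CQ(f).
\]
For $m\ge n_0-1+R$, the integral in \eqref{eq:left} is at most $(1+\eta)\max\{w(n_0-1),w(m)\}$. We have $\lim_{\tau\to+\infty}w(\tau)\ge w(n_0-1)$ and $1+\eta<r$. Hence this bound is at most $rw(m)$ for all these $m$, provided that $R\geq R_0(\Phi,r)$. Finitely many applications of \eqref{eq:left} now give
\[
 [f]_{[n_0-1+\eta,\,\infty)}\le CQ(f).
\]
As $\eta\le1/2$, the two half-lines cover $\RR$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Ad (i): Lemma \ref{lem:limit}, applied to $(\Phi,m)$ with $m\to\infty$, gives $A(\Phi,\theta,r)\le A_{\bd 1}(\theta,r)$. By the density and Balian--Low theorems \cite{Gr}, a Schwartz window does not generate a Gabor frame over a lattice of density $r\le1$. So the right-hand side is zero.

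Ad (ii): Let $\mathcal U_r=\{\theta\in\mathcal X:\|\theta-\theta_0\|_{(1)}<\epsilon\}$, with $\theta_0$ and $\epsilon$ from Proposition \ref{pro:failure}. This set is open and contains mollifications of $\theta_0$. If $\Phi$ is non-resonant and $\theta\in\mathcal U_r$, then $A(\Phi,\theta,r)\le A_*(\theta,r)=0$ by Lemma \ref{lem:limit}.

Ad (iii) and (iv): We use case (a) for (iii) and case (b) for (iv). It suffices to approximate a compactly supported $\theta_1\in\mathcal X$. Fix an integer $R\ge\max\{R_0,3\}$ with $\supp\theta_1\subset(-R+2,R-2)$, and an order of differentiation $n$. Define $\chi$ as in Lemma \ref{lem:generic}, with $\mu=n+1$.

For $\delta>0$, the function $\theta_1/\chi+\delta$ is smooth on $[-R,R]$ and equals $\delta$ for $|\tau|\ge R-2$. Approximate it in $\mathcal C^n([-R,R])$ by a polynomial $P_0$ without zeros in $\{R-2\le|\tau|\le R\}$. We can take $P_0$ real if $\mathcal X=\mathcal P_\RR$, and positive on $[-R,R]$ if $\mathcal X=\mathcal P_+$. By Lemma \ref{lem:generic} and Proposition \ref{pro:frame}, there are arbitrarily small real $P$ for which $\theta=\chi\cdot(P_0+P)$ generates a frame.

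This function is of class $\mathcal C^n$, is real or nonnegative as required, and can be made arbitrarily close to $\theta_1$ in $\mathcal C^n$. Its mollifications belong to $\mathcal X$, are supported in $[-R-1,R+1]$, and converge to it in $\mathcal C^n$. By Lemma \ref{lem:bessel} they eventually generate frames. Since $n$ was arbitrary, $\theta_1$ lies in the closure of $\mathfrak F(\Phi,r)$.

Ad (v): For $S\in\NN$, take a nonnegative $\theta_1\in\mathcal C_c^\infty(\RR)$ supported in $[S,S+\frac14]\cup[-S+\frac12,-S+\frac34]$ and equal to $1$ on a subinterval of length $1/8$ of each piece. The filters $h_m$ then have disjoint supports. By \eqref{eq:mod}, $h_m=1$ on an interval of length at least
\[
 (8C_0e^{\kappa_0})^{-1}\max\{w(m+S),w(m-S)\}.
\]
For a suitable $S$, every $h_m$ therefore equals $1$ on an interval $W_m$ of length $b_m$. Consider the operator
\[
 \bd C_\theta:\bd L^2(D)\to\bigoplus_m\bd L^2(0,b_m),\qquad\bd C_\theta f=\Big(\sum_k(fh_m)(\cdot+kb_m)\Big)_m,
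\]
which satisfies $\|\bd C_\theta f\|^2=Q(f)$. For $\theta=\theta_1$, its restriction to $\bd L^2(\bigcup_mW_m)$ is unitary. By Lemma \ref{lem:bessel}, this restriction remains surjective for all $\theta$ near $\theta_1$. An operator that is surjective on a proper subspace has a nontrivial kernel. So none of these $\theta$ generates a frame.
\end{proof}

\begin{remark}\label{rem:repair}
Lemma \ref{lem:edge} also shows how to avoid the obstruction, at the price of giving up natural decimation factors. Let $\Phi$ be flat and $r>1$, and let $\theta$ be nonzero exactly on $(-R,R)$. Fix $L\in\NN$. Raise $b_m$ to at least the length of $\supp h_m$ for all $m\in L\ZZ$, and for the finitely many $m$ that violate the premise of \eqref{eq:left}. For these channels, $E_m(f)=\int|fh_m|^2$ controls $[f]_{m+[-R+\eta,R-\eta]}$. At most $L$ applications of \eqref{eq:left} bridge each gap, so the modified system is a frame. Asymptotically, the average redundancy grows by at most $2R/L$.
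\end{remark}

\section{Frame bounds on refined frequency scales}\label{sec:refine}

In applications, one increases the number of channels per octave, or per ERB, by replacing $\Phi$ with $\gamma\Phi$. For $\Phi=\log$ this gives the wavelet systems with dilation factor $e^{1/\gamma}$. The next result makes precise in what sense the frame bounds are independent of the scale. It applies to all examples of Section \ref{sec:scales}, except for the polynomial ones.

\begin{theorem}\label{thm:refine}
Assume that $\log w$ is uniformly continuous, and that there is an open interval on which $w$ is smooth but not a polynomial. Then, for every prototype $\theta$ and every $r>0$,
\[
 \lim_{\gamma\to\infty}A(\gamma\Phi,\theta,r)=A_*(\theta,r),\qquad\lim_{\gamma\to\infty}B(\gamma\Phi,\theta,r)=B_*(\theta,r).
\]
\end{theorem}

\begin{proof}
The weight of $\gamma\Phi$ is $\gamma^{-1}w(\cdot/\gamma)$. For $\gamma\ge1$ it satisfies \eqref{eq:mod} with the same constants. By uniform continuity, $(\gamma_\nu\Phi,m_\nu)$ is a flat sequence whenever $\gamma_\nu\to\infty$, for arbitrary $m_\nu$. By Lemma \ref{lem:bessel} we may assume $\supp\theta\subset[-R,R]$.

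By the theorem of Corominas and Sunyer Balaguer \cite{CS}, a smooth function on an interval is a polynomial if at each point one of its derivatives vanishes. So there is a point $\tau_*$, near which $w$ is smooth, with $w^{(q)}(\tau_*)\ne0$ for all $q\ge0$. Put $m=\lfloor\gamma\tau_*\rfloor$. For a relation, with $q$ and $M_q$ as in \eqref{eq:taylor},
\[
 \sum_jn_jw\Big(\frac{m+j}\gamma\Big)=\gamma^{-q}\Big(\frac{M_q}{q!}w^{(q)}(\tau_*)+o(1)\Big)\ne0
\]
for large $\gamma$. Lemma \ref{lem:limit} gives $\limsup A(\gamma\Phi,\theta,r)\le A_*$ and $\liminf B(\gamma\Phi,\theta,r)\ge B_*$.

For the opposite inequalities, fix $L\in\NN$ and let $J=\{j:|j|\le L+R+2\}$. Let $\rho_0:\RR\to[0,1]$ be continuous, equal to $0$ for $|u|\le L+1$ and to $1$ for $|u|\ge L+2$. The channels outside $J$ are supported in $\{|u|\ge L+2\}$. Hence, for all $\omega$ and $f$,
\[
 \int(A_*-B_*\rho_0)|f|^2\le\sum_{j\in J}E(\bd T_j\theta,r,\omega_j;f)\le B_*\|f\|_2^2 .
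\]
Let $Q$ now be the form of $\mathcal G(\gamma\Phi,\theta,r)$. Lemma \ref{lem:transfer}, applied to arbitrary sequences $(\gamma_\nu\Phi,m_\nu)$, yields
\begin{equation}\label{eq:local}
 (A_*-o(1))\|f\|_2^2\le Q(f)\le(B_*+o(1))\|f\|_2^2,\qquad\gamma\to\infty,
\end{equation}
uniformly in $m\in\ZZ$ and in all $f$ supported in $\{|\gamma\Phi-m|\le L\}$.

We finish with the usual localization by a quadratic partition of unity. Let $\zeta(\tau)=\cos(\pi\tau/2)1_{[-1,1]}(\tau)$ and $\zeta_i=\zeta(\gamma\Phi(\cdot)/L-i)$, so that $\sum_i\zeta_i^2=1$. If $\xi$ and $\xi'$ lie in the support of the same filter, then
\[
 0\le1-\sum_i\zeta_i(\xi)\zeta_i(\xi')=\frac12\sum_i\big(\zeta_i(\xi)-\zeta_i(\xi')\big)^2\le CR^2L^{-2}.
\]
By \eqref{eq:E}, and by Lemma \ref{lem:bessel} for $|\theta|$ and $|f|$,
\[
 \Big|Q(f)-\sum_iQ(\zeta_if)\Big|\le C'L^{-2}\|f\|_2^2,
\]
with $C'$ independent of $\gamma$ and $L$. Apply \eqref{eq:local} to each $\zeta_if$, and let first $\gamma\to\infty$ and then $L\to\infty$.
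\end{proof}

Under refinement, the threshold $2$ therefore appears for wavelet and auditory scales as well.

\begin{corollary}
Let $\Phi$ be as in Theorem \ref{thm:refine}. The set of $\theta\in\mathcal X$ with $\lim_{\gamma\to\infty}A(\gamma\Phi,\theta,r)>0$ is open and independent of $\Phi$. It is dense for every irrational $r>2$, and it is not dense for any $r<2$.
\end{corollary}

\begin{proof}
The set in question is $\{\theta:A_*(\theta,r)>0\}$, which is open by Lemma \ref{lem:bessel}. By Lemma \ref{lem:limit} it contains $\mathfrak F(\Phi_{1/3},r)$, which is dense for irrational $r>2$. It is disjoint from $\mathcal U_r$ for $1<r<2$, and it is empty for $r\le1$.
\end{proof}

The limits in Theorem \ref{thm:refine} cannot be replaced by the Gabor frame bounds. The prototype constructed in Corollary \ref{cor:alpha} generates a Gabor frame, yet the lower bounds of its wavelet systems tend to zero as the dilation factor tends to $1$. For two standard prototypes this does not happen.

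\begin{proposition}
Let $\theta$ be a Gaussian $e^{-a\tau^2}$, $a>0$, or the Hann prototype $\cos^2(\pi\tau/3)1_{[-3/2,3/2]}(\tau)$. Then $A_*(\theta,r)>0$ for every $r>1$. Consequently, for $\Phi$ as in Theorem \ref{thm:refine}, the systems $\mathcal G(\gamma\Phi,\theta,r)$ are frames with uniform bounds for all large $\gamma$.
\end{proposition}

\begin{proof}
The function $\omega\mapsto A_\omega(\theta,r)$ is shift-invariant. As an infimum of continuous functions, it is upper semicontinuous on $\TT^\ZZ$. Hence $A_*=A_{\omega}$ for any $\omega$ with a dense shift orbit. A Gaussian generates a Gabor frame over every uniformly discrete set of lower Beurling density greater than $1$ \cite{Ly,SW}. The set $\{(m,(n+\delta_m)/r):m,n\in\ZZ\}$ is uniformly discrete and has density $r$. This settles the Gaussian case.

For the Hann prototype, put $S_r(y)=\sum_{l\ne0}\theta(y+lr)$. In \eqref{eq:E}, estimate the terms with $l\ne0$ by $2|f(\xi+lr)f(\xi)|\le|f(\xi+lr)|^2+|f(\xi)|^2$. This gives the usual bound
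\[
 A_*(\theta,r)\ge\min_{x\in[0,1]}\sum_m\theta(x-m)\big(\theta(x-m)-S_r(x-m)\big).
\]
Since $\sum_m\bd T_m\theta=3/2$ and $\sum_m(\bd T_m\theta)^2=9/8$, the sum vanishes identically for $r=1$. So it suffices to show, for $r>1$, that $S_r(y)\le S_1(y)$ for $0\le y<3/2$, with strict inequality for $y\le1/2$.

If $y\le1$, then every $|y+lr|$ with $l\ne0$ increases with $r$, so every term of $S_r(y)$ is nonincreasing. The term $l=-1$ gives the strict inequality. If $1<y<3/2$, then $S_r(y)=\theta(y-r)+\theta(2r-y)$. For $r\ge y$ both terms are nonincreasing in $r$. For $1\le r\le y$,
\[
 \partial_rS_r(y)=\frac\pi3\Big(\sin\frac{2\pi(y-r)}3-2\sin\frac{2\pi(2r-y)}3\Big)\le0,
\]
because $0\le y-r\le2r-y\le3/2-(y-r)$.
\end{proof}

\section{Conclusion and Outlook}

We have determined the critical redundancy of warped filter banks with natural decimation factors on power-law, wavelet and auditory scales. The two numerical observations of \cite{HWP} turn out to be of different nature. Independence of the frame bounds from the scale holds for every prototype, in the limit of fine non-polynomial scales. Stability at any redundancy above $1$ holds in that limit for Gaussian and Hann prototypes, but it is not a generic property. The drift between the sampling grids costs a generic prototype a factor of exactly two.

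Some cases remain open. For rational $r$, different rows of $\bd M_{x,\omega}$ contain the same values of $\theta$, so the dimension count in Lemma \ref{lem:generic} does not apply. Theorem \ref{thm:main}(iii) does not cover the fixed scale $\Phi=\tan$, for which we only obtain $r_c\ge2$. Finally, there are flat scales on which only a fraction $\mu$ of the delays is free. The count in the introduction suggests the threshold $2/(2-\mu)$ for them, but we have not proved this.

\begin{thebibliography}{99}

\bibitem{BK} Y.~Belov and A.~Kulikov. Frames for compactly supported functions with irrational density. Preprint, arXiv:2512.04594, 2025.

\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy. \emph{Real Algebraic Geometry}. Springer, 1998.

\bibitem{CS} E.~Corominas and F.~Sunyer Balaguer. Condiciones para que una funci\'on infinitamente derivable sea un polinomio. \emph{Rev. Mat. Hisp.-Amer.}, 14:26--43, 1954.

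\bibitem{Da} I.~Daubechies. \emph{Ten Lectures on Wavelets}. SIAM, 1992.

\bibitem{DG} Density characterizes Gabor frames only for Gaussian windows. Preprint, arXiv:2612.33278, 2026.

\bibitem{FL} H.~F\"uhr and J.~Lemvig. System bandwidth and the existence of generalized shift-invariant frames. \emph{J. Funct. Anal.}, 276:563--601, 2019.

\bibitem{Gr} K.~Gr\"ochenig. \emph{Foundations of Time-Frequency Analysis}. Birkh\"auser, 2001.

\bibitem{GOR} K.~Gr\"ochenig, J.~Ortega-Cerd\`a, and J.~L.~Romero. Deformation of Gabor systems. \emph{Adv. Math.}, 277:388--425, 2015.

\bibitem{HKHP} N.~Holighaus, G.~Koliander, C.~Hollomey, and F.~Pillichshammer. Grid-based decimation for wavelet transforms with stably invertible implementation. arXiv:2301.01640, 2023.

\bibitem{HWP} N.~Holighaus, C.~Wiesmeyr, and Z.~Pr\r{u}\v{s}a. A class of warped filter bank frames tailored to non-linear frequency scales. arXiv:1409.7203.

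\bibitem{LV} J.~Lemvig and J.~T.~van Velthoven. Criteria for generalized translation-invariant frames. arXiv:1704.06510.

\bibitem{LT} E.~Lindenstrauss and M.~Tsukamoto. Mean dimension and an embedding problem: an example. \emph{Israel J. Math.}, 199:573--584, 2014.

\bibitem{Lu} F.~Luef. Projective modules over noncommutative tori are multi-window Gabor frames for modulation spaces. \emph{J. Funct. Anal.}, 257:1921--1946, 2009.

\bibitem{Ly} Y.~I.~Lyubarskii. Frames in the Bargmann space of entire functions. In \emph{Entire and Subharmonic Functions}, Adv. Soviet Math.~11, pages 167--180. Amer. Math. Soc., 1992.

\bibitem{SW} K.~Seip and R.~Wallst\'en. Density theorems for sampling and interpolation in the Bargmann--Fock space II. \emph{J. Reine Angew. Math.}, 429:107--113, 1992.

\end{thebibliography}

\end{document}
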